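\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\of}{{\mathfrak o}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\tV}{{\tilde{\mathcal V}}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Ra}{{\mathcal R}}
\newcommand{\Ap}{{\mathcal A}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\sect}[2]{\par\bigskip\noindent{\bf #1.} {\it #2}\par\nopagebreak}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1.} }
\newenvironment{stat}[2]{\par\medskip\noindent(#1) {\bf #2}. \itshape}{\par\medskip}

\title{Representations of ${\rm PGL}(2)$ of a local field and graphs of
paths: a short proof of Broussous's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broussous realized the generic non-spherical representations of
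${\rm PGL}(2,F)$, $F$ a non-archimedean local field, in the cohomology and in
the harmonic forms of graphs of paths in the Bruhat--Tits tree, and proved
that the realization is unique for supercuspidal representations. We give a
short proof that uses no Whittaker or Kirillov model, no Radon transform, and
no prior knowledge of new vectors. It rests on the fact that every element of
${\rm PGL}(2,F)$ is conjugate to its inverse under ${\rm PGL}(2,\of)$.
\end{abstract}

\noindent{\bf Introduction}
\medskip

Let $F$ be a non-archimedean local field of any characteristic, and put
$G={\rm PGL}(2,F)$. The paths of lengths $k$ and $k+1$ in the Bruhat--Tits
tree of $G$ are the vertices and the edges of a directed graph $\tX_k$. To
each generic non-spherical irreducible smooth complex representation
$(\pi,\V)$ of $G$, Broussous \cite{Br1} attached an integer $n(\pi)$ and two
intertwining operators
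$$
\Psi_\pi:\ H^1_c(\tX_{n(\pi)},\CC)\longrightarrow\V\ ,\qquad
\tilde\Psi_\pi:\ \tV\longrightarrow\Ha_\infty(\tX_{n(\pi)},\CC)\ .
$$
The first maps the compactly supported cohomology onto $\V$. The second embeds
the contragredient of $\V$ in the smooth harmonic forms. For supercuspidal
$\pi$ he proved moreover that
$$
\dim_\CC\Hom_G(\V,H^1_c(\tX_{n(\pi)},\CC))=1\ .
$$
Our purpose is to give an elementary proof of these results.

The proof in \cite{Br1} has three ingredients: Casselman's theorem on new
vectors \cite{Ca1}; the injectivity of a geodesic Radon transform, obtained
from a study of the loops of $\tX_k$; and an embedding of the target of this
transform in a space of Whittaker functions, to which the uniqueness of
Whittaker models is applied. Frobenius reciprocity offers a shortcut, since it
identifies $\Hom_G(H^1_c(\tX_{n(\pi)},\CC),\V)$ with the space of new vectors.
We take this formal step too, and claim no originality for it. By itself,
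however, it only moves the difficulty into Casselman's theorem, whose usual
proof goes through the Kirillov model and so again through the uniqueness of
Whittaker models.

We dispense with all three ingredients. A companion matrix shows that each
element of $G$ is conjugate to its inverse under the maximal compact subgroup
$K={\rm PGL}(2,\of)$. By Gelfand's trick, $\V$ is then multiplicity free as a
representation of $K$. Passing from $\Gamma_0(\pf^{n})$ to
$\Gamma_0(\pf^{n+1})$ adds one irreducible constituent to the corresponding
permutation representation of $K$. It therefore adds at most one dimension to
the space of fixed vectors:
$$
\dim\V^{\Gamma_0(\pf^{n+1})}\leqslant\dim\V^{\Gamma_0(\pf^{n})}+1\ .
$$
This is all that uniqueness requires. Existence comes from Fourier analysis on
a finite abelian group.
\medskip

The two facts about $K$ are classical, although we prove them in full.
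Multiplicity one, in the form of the commutativity of the algebras of
spherical functions, goes back to Silberger \cite{Si}; see also \cite{Ca2} and
\cite{Ha}. The decomposition of the permutation representations, by counting
double cosets, is due to Casselman (\cite{Ca2}, Proposition 1). Humphries
\cite{Hu} uses it for ${\rm GL}(N)$ to deduce multiplicities of $K$-types from
the theory of new vectors, and we argue in the opposite direction. Our
existence lemma imitates, without the model, the construction of the
characteristic function of $\of^\times$ in the Kirillov model. What we
contribute is the route from these facts to the theorem.

A revised version of \cite{Br1} appeared as \cite{Br2}. There uniqueness is
stated for maps from the cohomology to $\V$ (see Theorem 2 in the introduction
of \cite{Br3}); we prove both forms. Rajhi \cite{Ra} has extended the results
to ${\rm PGL}(N,F)$. Our comparison of proofs is with \cite{Br1}; from
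\cite{Br2} and \cite{Ra} we quote only statements.
\medskip

In \S1 we fix the definitions and list the general facts that we assume. Fixed
vectors are studied in \S2, and the theorem is proved in \S3. The proof ends
there: \S4 only recovers two by-products of Broussous's method.
\medskip

Throughout, we denote by
\medskip

$\of$ the valuation ring of $F$, and $\pf=\varpi\of$ its maximal ideal,

$\Gamma_n=\Gamma_0(\pf^n)$, for $n\geqslant0$, the image in $G$ of the group
of matrices in ${\rm GL}(2,\of)$ with lower left entry in $\pf^n$,

$K$ the group $\Gamma_0$, with its Haar measure of mass $1$,

$u(x)$ and $t(y)$ the images in $G$ of
$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$, so that
$t(y)u(x)t(y)^{-1}=u(xy)$.

\sect{1}{Graphs, harmonic forms and representations}

\sub{1.1} Let $X$ be the Bruhat--Tits tree of $G$ (\cite{Se}, II.1). A
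{\it $k$-path} is a sequence $(x_0,\dots,x_k)$ of distinct vertices of $X$,
each adjacent to the next. The vertices of $\tX_k$ are the $k$-paths and its
edges are the $(k+1)$-paths. The edge $a=(x_0,\dots,x_{k+1})$ goes from
$a^-=(x_0,\dots,x_k)$ to $a^+=(x_1,\dots,x_{k+1})$.

The group $G$ is transitive on the vertices of $X$. The $k$-paths starting at
the class of $\of^2$ are parametrized by ${\mathbb P}^1(\of/\pf^k)$, on which
$K$ acts transitively, the point $(1:0)$ having stabilizer $\Gamma_k$. So the
vertex set and the edge set of $\tX_k$ are the $G$-sets $G/\Gamma_k$ and
$G/\Gamma_{k+1}$.

\sub{1.2} Let $C^0_c(\tX_k)$ and $C^1_c(\tX_k)$ be the spaces of finitely
supported complex functions on the vertices and on the edges. Put
$df(a)=f(a^+)-f(a^-)$. Then
$$
H^1_c(\tX_k,\CC)=C^1_c(\tX_k)/dC^0_c(\tX_k)\ .
$$
A {\it harmonic form} is a function $\eta$ on the edges, with any support,
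such that $\sum_{a^+=s}\eta(a)=\sum_{a^-=s}\eta(a)$ at every vertex $s$. This
says exactly that the linear form $\omega\mapsto\sum_a\eta(a)\omega(a)$ on
$C^1_c(\tX_k)$ vanishes on $dC^0_c(\tX_k)$. Hence the space
$\Ha_\infty(\tX_k,\CC)$ of harmonic forms with open stabilizer is the
contragredient of $H^1_c(\tX_k,\CC)$.

\sub{1.3} From now on $(\pi,\V)$ is an irreducible smooth complex
representation of $G$. As in \cite{Br1}, it is {\it generic} if it is not of
the form $\chi\circ\det$, and {\it non-spherical} if $\V^K=0$. It is
{\it supercuspidal} if its coefficients have compact support; such
representations are well known to be generic and non-spherical. We use two
general facts.
\medskip

\noindent(1.3.1) The representation $\V$ is admissible and $\End_G(\V)=\CC$
(\cite{BH}, 10.2 and 2.6). By Jacobson's density theorem (\cite{La}, XVII,
\S3), every linear map from a finite-dimensional subspace of $\V$ to $\V$ is
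therefore the restriction of a finite sum $\sum c_g\pi(g)$.
\medskip

\noindent(1.3.2) If $\V$ is supercuspidal, every smooth representation of $G$
has the form $E'\oplus E''$, where $E'$ is a direct sum of copies of $\V$ and
$E''$ has no subquotient isomorphic to $\V$ (\cite{BZ}, Theorem 2.44).

\sect{2}{Fixed vectors}

\sub{2.1} We begin with the restriction of $\V$ to $K$.

\begin{stat}{2.1.1}{Lemma}
Every $g\in G$ is conjugate to $g^{-1}$ by an element of $K$.
\end{stat}

We may assume that $g$ is represented by a non-scalar matrix $A$. Subtract the
scalar matrix $\lambda=A_{11}$, and divide by an entry $\mu$ of $A-\lambda$ of
largest absolute value. This gives $A=\lambda+\mu M$, with $M$ integral and
non-scalar modulo $\pf$. Choose $e\in\of^2$ whose reduction is non-zero and is
not an eigenvector of $M$ modulo $\pf$. Then $(e,Me)$ is a basis of $\of^2$,
in which $M$ becomes the companion matrix of its characteristic polynomial.

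The matrix $M'={\rm tr}(M)-M$ is also integral and non-scalar modulo $\pf$,
and it has the same characteristic polynomial. So $M'=hMh^{-1}$ for some
$h\in{\rm GL}(2,\of)$, and
$$
hAh^{-1}=\lambda+\mu M'={\rm tr}(A)-A=\det(A)A^{-1}\ .
$$

\begin{stat}{2.1.2}{Proposition}
Let $\sigma$ be an irreducible smooth representation of $K$. Then
$\dim\Hom_K(\sigma,\V)\leqslant1$.
\end{stat}

For $g\in G$, define $S(g)\in\End_K(\V)$ by
$S(g)=\int_K\pi(hgh^{-1})\,dh$; on each vector the integral is a finite sum.
This operator depends only on the $K$-conjugacy class of $g$, so
$S(g)=S(g^{-1})$ by (2.1.1). It follows that
\begin{align*}
S(g_1)S(g_2)&=\int_KS(g_1hg_2h^{-1})\,dh
=\int_KS(g_2^{-1}h^{-1}g_1^{-1}h)\,dh\\
&=S(g_2^{-1})S(g_1^{-1})=S(g_2)S(g_1)\ ,
\end{align*}
where for the second equality we inverted the argument and conjugated it by
$h^{-1}$.

These commuting operators act by composition on $\Hom_K(\sigma,\V)$, which is
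finite-dimensional by admissibility. If this space is non-zero, they have a
common eigenvector $f$ in it. Let $f'\in\Hom_K(\sigma,\V)$. Since $f$ is
injective, (1.3.1) gives $f'=\sum c_g\pi(g)\circ f$ for some finite sum. Both
$f$ and $f'$ are $K$-equivariant, so averaging over conjugation by $K$ yields
$f'=\sum c_gS(g)\circ f\in\CC f$.

\sub{2.2} We now pass to the groups $\Gamma_n$.

\begin{stat}{2.2.1}{Proposition}
For all $n\geqslant1$, we have
$\dim\V^{\Gamma_n}\leqslant\dim\V^{\Gamma_{n-1}}+1$.
\end{stat}

Let $I_n$ be the representation of $K$ on the functions on the finite set
$K/\Gamma_n$. The inclusions $I_0\subset I_1\subset\cdots$ are strict. Choosing
complements, we get $I_n=\sigma_0\oplus\cdots\oplus\sigma_n$, with all
$\sigma_i$ non-zero and $I_n=I_{n-1}\oplus\sigma_n$.

The dimension of $\End_K(I_n)$ is the number of orbits of $\Gamma_n$ on
$K/\Gamma_n={\mathbb P}^1(\of/\pf^n)$. Applying $u(1)$ if necessary, we can
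move any point to one of the form $(1:c)$, and then, by $t(\of^\times)$, to
$(1:\varpi^i)$ with $0\leqslant i\leqslant n$. So there are at most $n+1$
orbits. This forces $\End_K(\sigma_i)=\CC$ for each $i$, and so $\sigma_n$ is
irreducible. Finally, by Frobenius reciprocity,
$$
\V^{\Gamma_n}\simeq\Hom_K(I_n,\V)\simeq
\V^{\Gamma_{n-1}}\oplus\Hom_K(\sigma_n,\V)\ ,
$$
and (2.1.2) applies to the last summand.

\sub{2.3} It remains to produce a fixed vector.

\begin{stat}{2.3.1}{Lemma}
If $\pi$ is generic, then $\V^{\Gamma_n}\neq0$ for some $n$.
\end{stat}

The conjugates of $u(F)$ generate the image of ${\rm SL}(2,F)$, which acts
non-trivially because $\pi$ is generic. So some vector $w$ is not fixed by
$u(F)$. By smoothness there is a least integer $r$ such that $u(\pf^r)$ fixes
$w$. Replacing $w$ by $t(\varpi^{-r})w$, we may assume that $w$ is fixed by
$u(\of)$ and not by $u(\pf^{-1})$. Choose $m\geqslant1$ such that
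$t(1+\pf^m)$ fixes $w$.

The finite abelian group $\pf^{-m}/\of$ acts on $\V^{u(\of)}$ through $u$.
Write $w=\sum_\psi w_\psi$ according to its characters. For $y\in\of^\times$,
the element $t(y)$ carries the eigenspace of $\psi$ to that of
$\psi_y:x\mapsto\psi(y^{-1}x)$. If $y\in1+\pf^m$, then $\psi_y=\psi$ for all
$\psi$, so $t(y)$ fixes each $w_\psi$.

Pick $\psi$ non-trivial on $\pf^{-1}/\of$ with $w_\psi\neq0$. If
$y\in\of^\times$ is not in $1+\pf^m$, then $(y^{-1}-1)\pf^{-m}$ contains
$\pf^{-1}$, so $\psi_y\neq\psi$. Hence the terms of
$$
v=\sum_{y\in\of^\times/(1+\pf^m)}t(y)w_\psi
$$
lie in distinct eigenspaces, and $v\neq0$. This vector is fixed by $u(\of)$
and by $t(\of^\times)$. By smoothness it is also fixed by
$\left(\begin{smallmatrix}1&0\\ \pf^n&1\end{smallmatrix}\right)$ for some
$n\geqslant1$. These three groups generate $\Gamma_n$.

\sect{3}{The model and its uniqueness}

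\sub{3.1} Assume that $\pi$ is generic and non-spherical. By (2.3.1) there is
a unique integer $n=n(\pi)\geqslant0$ such that $\V^{\Gamma_n}=0$ and
$\V^{\Gamma_{n+1}}\neq0$. By (2.2.1), the space $\V^{\Gamma_{n+1}}$ is a line
$\CC v$. For an edge $a=g\Gamma_{n+1}$ of $\tX_n$, put $v_a=\pi(g)v$.

\begin{stat}{3.1.1}{Theorem}
i) The formulas
$$
\Psi_\pi(\omega)=\sum_a\omega(a)v_a\ ,\qquad
\tilde\Psi_\pi(\varphi)(a)=\varphi(v_a)
$$
define a surjective $G$-map $\Psi_\pi:H^1_c(\tX_n,\CC)\to\V$ and an injective
$G$-map $\tilde\Psi_\pi:\tV\to\Ha_\infty(\tX_n,\CC)$. Moreover
$$
\dim\Hom_G(H^1_c(\tX_n,\CC),\V)=\dim\Hom_G(\tV,\Ha_\infty(\tX_n,\CC))=1\ .
$$

ii) If $\pi$ is supercuspidal, then $\Psi_\pi$ splits and
$$
\dim\Hom_G(\V,H^1_c(\tX_n,\CC))=1\ .
$$
\end{stat}

Write $H=H^1_c(\tX_n,\CC)$. By 1.1, the spaces $C^0_c(\tX_n)$ and
$C^1_c(\tX_n)$ are the permutation modules with bases $G/\Gamma_n$ and
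$G/\Gamma_{n+1}$. Evaluating a $G$-map at the trivial coset gives
$$
\Hom_G(C^0_c(\tX_n),\V)=\V^{\Gamma_n}=0\ ,\qquad
\Hom_G(C^1_c(\tX_n),\V)=\V^{\Gamma_{n+1}}=\CC v\ ,
$$
and $v$ corresponds to $\Psi_\pi$. The first equality shows that
$\Psi_\pi\circ d=0$, so $\Psi_\pi$ is defined on $H$. The second shows that it
spans $\Hom_G(H,\V)$. It is non-zero, hence surjective. By 1.2 and the
admissibility of $\V$, transposition is an isomorphism from $\Hom_G(H,\V)$ to
$\Hom_G(\tV,\Ha_\infty(\tX_n,\CC))$. It takes the surjection $\Psi_\pi$ to
$\tilde\Psi_\pi$, which is therefore injective. This proves i).

For ii), write $H=H'\oplus H''$ as in (1.3.2). There is no non-zero $G$-map
between $H''$ and $\V$ in either direction. Since $\Hom_G(H,\V)$ is a line,
$H'$ consists of exactly one copy of $\V$, which $\Psi_\pi$ maps
isomorphically onto $\V$. So $\Psi_\pi$ splits and
$\Hom_G(\V,H)=\Hom_G(\V,H')$ is a line.

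\sect{4}{Two complements}

\sub{4.1} {\it The other graphs.} The method of \cite{Br1} also shows that a
supercuspidal $\V$ occurs at most once in every $H^1_c(\tX_k,\CC)$. We obtain
this as follows. The map $d$ is injective, because a function killed by $d$ is
constant along an infinite directed ray from any vertex. The decomposition
(1.3.2) is respected by $G$-maps. So the multiplicity of $\V$ in
$H^1_c(\tX_k,\CC)$ is the difference of its multiplicities in $C^1_c(\tX_k)$
and $C^0_c(\tX_k)$. This is $\dim\V^{\Gamma_{k+1}}-\dim\V^{\Gamma_k}$, which
is at most $1$ by (2.2.1).

\sub{4.2} {\it The Radon transform.} Although we did not need it, Proposition
(5.2.2) of \cite{Br1} also has a short proof. It uses the familiar device of
summing a cocycle along orbits to find a primitive.

An {\it oriented apartment} is a doubly infinite path in $X$, up to a shift of
the indices. The space $\Ap$ of oriented apartments is the space of ordered
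pairs of distinct ends of $X$, that is $G/t(F^\times)$. For
$\omega\in C^1_c(\tX_k)$ and a path $p$ in $X$, possibly infinite, let
$\omega[p]$ be the sum of $\omega$ over the $(k+1)$-paths formed by
consecutive vertices of $p$. Put $\Ra\omega(A)=\omega[A]$ for $A\in\Ap$. The
transform of the characteristic function of an edge $a$ is that of the compact
open set $\Ap_a$ of oriented apartments through $a$. So $\Ra$ is a $G$-map to
the space $C^\infty_c(\Ap)$ of locally constant functions with compact
support.

\begin{stat}{4.2.1}{Proposition}
For every $k\geqslant0$, the map $\Ra$ induces an injection
$H^1_c(\tX_k,\CC)\to C^\infty_c(\Ap)$. The union of the images is
$C^\infty_c(\Ap)$.
\end{stat}

We have $\Ra\circ d=0$ by telescoping. Suppose that $\Ra\omega=0$, and let $s$
be a $k$-path. Call a half-infinite path that ends with $s$ a {\it past} of
$s$, and one that begins with $s$ a {\it future} of $s$. If a past $p$ and a
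future $p'$ fit together into an apartment, then $\omega[p]+\omega[p']=0$. Any
two pasts fit a common future (for $k=0$, use that $X$ has valency at least
$3$). So $f(s)=\omega[p]$ depends only on $s$. Extending an edge $a$ backwards
gives $f(a^+)=f(a^-)+\omega(a)$, that is $df=\omega$.

Let $B$ be a finite subtree containing the paths in the support of $\omega$.
If $s$ does not meet $B$, extend $s$ to an apartment. This apartment meets $B$
in an interval disjoint from $s$, so its past part or its future part avoids
$B$, and $f(s)=0$. Thus $f$ has finite support, which proves injectivity.

The images increase with $k$, since $\Ap_a$ is the disjoint union of the
$\Ap_b$ with $b^-=a$. Fix an origin in $X$, and let $\Omega_x$ be the set of
ends lying beyond the vertex $x$. A function in $C^\infty_c(\Ap)$, extended by
zero to the diagonal, is locally constant on the compact space of all pairs of
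ends. So it is constant on each $\Omega_x\times\Omega_y$, where $x,y$ range
over a large enough sphere about the origin. It vanishes there if $x=y$. If
$x\neq y$, then $\Omega_x\times\Omega_y=\Ap_a$, where $a$ is the path from $x$
to $y$. The function is therefore a finite combination of transforms, and lies
in the image for large $k$.

\end{document}
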